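# Exact Lyapunov exponents and Hamming distance curves in Lotka-Volterra and May-Leonard models at high mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a one-site perturbation spreads in the Lotka-Volterra and May-Leonard lattice models with any number $S\ge3$ of species, in the limit of high mobility. If the perturbation survives, the Hamming distance first grows exponentially, with an exponent that solves an explicit algebraic equation. The damage then fills a disc of explicit radius and density, until it covers the lattice. For Lotka-Volterra dynamics this yields a $q$-exponential with $q=1/2$ and the plateau $(S-1)/S$. For May-Leonard dynamics the result holds before the homogeneous state loses stability, and the plateau follows from a quadratic equation.

**Chaos in lattice models of biodiversity is usually detected by simulating two copies of a system and fitting the number of sites at which they differ. Here the exponential onset, the power-law growth and the saturation of this curve are derived from the microscopic rules, with no closure assumption and no fitted parameter.**

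## I. Introduction

Cyclic competition of the rock-paper-scissors type is a standard mechanism for maintaining biodiversity. Its sensitivity to initial conditions was studied through the Hamming distance in Refs. [1, 2], where simulations showed a sigmoid profile. Bazeia, Bongestab and de Oliveira [3] fitted this profile with $[1+(1-q)\lambda_qt]^{1/(1-q)}$ for Lotka-Volterra (LV) and May-Leonard (ML) rules with $3\le S\le12$. They reported $q$ near $0.6$, and a coefficient $\lambda_q$ that depends weakly on $S$ and is larger for LV. They explained the LV plateau $(S-1)/S$ by treating the two copies as uncorrelated, and found no corresponding rule for ML.

On the theoretical side, damage spreading has been treated by mean-field approximations [4, 5], by analogy with Fisher-KPP fronts [6] and by field theory [7]. Mean-field equations for two copies with common noise were studied rigorously in Refs. [8, 9]. It is also known that fast exchange leads to reaction-diffusion equations on bounded time intervals [10, 11], and escape from an unstable state in logarithmic time was analyzed in Ref. [12]. These results do not give the Hamming curve, since a single damaged site is invisible in the hydrodynamic limit.

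In this work we follow the damage from one site to a finite fraction of the lattice. Section II describes the models and the tools. Section III states the main theorem and proves it, and Sec. IV discusses its scope.

## II. Methodology

We use the continuous-time version of the rules of Ref. [3] on an $N\times N$ periodic lattice. Each site becomes active once per generation on average and picks one of its four neighbors as the passive site. With probability $m$ their contents, empty or not, are exchanged. Otherwise a *reaction* replaces the passive state $b$ by $F(a,b)$, where $a$ is the active state. Species are labeled by $\mathbb Z_S$.

- In LV, $F(a,b)=b$ if $b=a-1$, and $F(a,b)=a$ otherwise.
- In ML there is also an empty state $\varnothing$. The map $F$ is predation $F_p$ with probability $p>0$ and reproduction $F_r$ with probability $r=1-p>0$. Here $F_p(a,b)=\varnothing$ if $a,b$ are species with $b\notin\{a,a-1\}$, and $F_r(a,\varnothing)=a$. In all other cases $b$ is unchanged.

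The rules commute with the shifts $a\mapsto a+d$, where $\varnothing+d=\varnothing$. We let $t$ be $(1-m)$ times the number of generations. Each site then undergoes reactions at rate $1$, and each edge is exchanged at rate
$$K=\frac{m}{2(1-m)}.$$
Unless stated otherwise, distances are rescaled by $\sqrt K$, so the lattice has side $L=N/\sqrt K$.

Let $\nu$ be the symmetric mean-field equilibrium. Each species has density $u=1/S$ in LV and $u=r/[Sr+(S-2)p]$ in ML. Two copies $\xi_t=(\eta_t,\eta'_t)$ evolve with the same random choices. Initially they agree away from the origin, with independent sites of law $\nu$. At the origin they hold two samples of $\nu$ conditioned to differ. A site is *damaged* if the copies differ there, and the Hamming distance $H(t)$ counts the damaged sites.

We identify a configuration with its field of point masses, and write $\bar\nu$ for the law of $(a,a)$ with $a\sim\nu$. Let $P_s$ be the semigroup of the walk that crosses each edge at rate $K$. For $s\le T$ its kernel is at most $C/(1+Ks)$, and its first and second differences have $\ell^1$ norms at most $C(1+Ks)^{-1/2}$ and $C(1+Ks)^{-1}$. Constants may depend on $T$, but not on $K$ or $N$.

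It helps to regard the contents of the sites as *cards* permuted by the exchanges. The times at which different cards are passive in a reaction form independent rate-one Poisson processes, independent of the exchanges. The generator $\mathcal G$ of two cards and the generator $\mathcal G_0$ of two independent walks satisfy
$$(\mathcal G-\mathcal G_0)f(x,y)=-K\,1_{x\sim y}\,[f(x,x)+f(y,y)-f(x,y)-f(y,x)].\tag{1}$$
By Duhamel's formula, a positive semidefinite $f$ has no larger mean for cards than for independent walks. This is Liggett's inequality [13]. We use three consequences.

**(M1)** Two cards are adjacent at time $s$ with probability at most $C/(1+Ks)$. To see this, take for $f(x,y)$ the overlap of the $2\times2$ blocks at $x$ and $y$.

**(M2)** The law of their separation is within $Cg(s)$ in total variation of the law for independent walks, where $g(s)=\ln(2+Ks)/(1+Ks)$. Indeed, for a function of $y-x$ the bracket in (1) is a second difference, and
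$$\int_0^s\frac{K\,ds'}{(1+Ks')(1+K(s-s'))}\le Cg(s).\tag{2}$$

**(M3)** If $n$ damaged cards start within a bounded distance of a unit disc, the disc contains at least $cn$ damaged cards at time $T$, except with probability $C/n$. For this, count the cards that land in the disc without ever being passive in a reaction. These events are negatively correlated, so Chebyshev's inequality applies.

## III. Results

### A. Chaotic behavior

For LV, let $z$ be the root larger than $1$ of $1+z^S=2(z+z^2+\dots+z^{S-1})$, and set
$$\lambda=\frac{(z-1)^2}{Sz},\qquad h_\infty=\frac{S-1}{S},\qquad\mu=0.\tag{3}$$
For ML, put $\sigma=(S-2)/S$, and let $\zeta>0$ and $X_*\in(0,1)$ solve
$$\zeta+Sr-(S-2)p=8pr\left[\frac1{\zeta+p}+\frac{S-3}{\zeta+2p}\right],\tag{4}$$
$$r(1-X_*)(2-X_*)=p\sigma X_*(1-\sigma X_*).\tag{5}$$
Then set
$$\lambda=u\zeta,\qquad h_\infty=u\,[2S-(S+1)X_*],\qquad\mu=pu\left(1+\cos\frac{2\pi}S\right).\tag{6}$$
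Section III.B shows that these roots exist and are unique, and that $\lambda>2\mu$.

**Theorem.** *Fix the model and $S\ge3$. Let $K,L,t\to\infty$ with*
$$t^5L\,e^{\mu t}\ln K=o(\sqrt K).\tag{7}$$
*Then $\mathbb P(H(t)>0)$ tends to a constant $\pi_s>0$. Conditionally on $H(t)>0$, the following limits hold in probability, with $t_*=(\ln K)/\lambda$.*

*(a) If $\limsup t/t_*\le1$, then $t^{-1}\ln H(t)\to\lambda$.*

*(b) If $\liminf t/t_*>1$, then*
$$\frac{H(t)}{K\mathcal A(t)}\to h_\infty,$$
*where $\mathcal A(t)$ is the area of the part of the torus of side $L$ within distance $R=2\sqrt{\lambda t(t-t_*)}$ of the origin.*

For LV, condition (7) allows all $t,L\le K^{1/13}$. For ML it allows $L$ to be any power of $\ln K$, with $t\le\tau\ln K$ and $2\mu\tau<1$. Since $\lambda>2\mu$, both regimes occur in both models.

Part (a) identifies $\lambda$ as the Lyapunov exponent. For LV it equals $1/3$ when $S=3$ and $(\sqrt5-1)/4$ when $S=4$. Moreover $S\lambda<4/3$, with $S\lambda\to4/3$ as $S\to\infty$. For ML with $p=r$ it equals $(\sqrt{33}-3)/16$ when $S=3$ and $7/44$ when $S=12$. At equal, high mobility, LV therefore has the larger exponent for three species and ML has the larger one for twelve.

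Part (b) gives the rest of the sigmoid. While $R<L/2$,
$$H(t)\sim4\pi h_\infty\lambda K\,t(t-t_*).\tag{8}$$
For LV with $t\gg t_*$, this is asymptotic to the $q$-exponential with
$$q=\tfrac12,\qquad\lambda_q=\sqrt{8\pi h_\infty\lambda\,m(1-m)}\ \text{ per generation}.$$
Equating the logarithmic slope of the right side of (8) to $1/(1-q)$ gives an effective index $t/(2t-t_*)$, which decreases from $1$ to $1/2$. Once the disc covers the torus, $H/N^2\to h_\infty$. For ML with $S=3$ and $p=r$, this plateau is $3\sqrt5/10$.

Two simpler bounds hold for every mobility, size and time:
$$\mathbb EH(t)\le C[1+(4K+1)t]^2,\qquad\text{and, for LV,}\quad\mathbb EH(t)\ge1.\tag{9}$$
The first is the usual light-cone bound, and excludes $q>1/2$ as an asymptotic law. The mean number of time-ordered chains of $k$ moves leaving the origin is $[(4K+1)t]^k/k!$, which is at most $2^{-k}$ for $k\ge2e(4K+1)t$.

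For the second, fix the random choices. By shift symmetry $\eta_t(0)$ is uniform, so its point mass has variance $1-1/S$. The Efron-Stein inequality [14] bounds this by the sum over $x$ of the probability that resampling $\eta_0(x)$ changes $\eta_t(0)$. By translation invariance, this sum has mean $(1-1/S)\,\mathbb EH(t)$.

### B. Homogeneous equations

For a law $Q$ on states or on pairs of states, let $B(Q)$ be the law of $F(\alpha,\beta)$, with $\alpha,\beta$ independent of law $Q$. On pairs, the same $F$ acts on both coordinates. We study
$$\dot Q=B(Q)-Q\tag{10}$$
for laws on pairs that have both marginals $\nu$ and are invariant under simultaneous shifts. Write $Q_d=Q(a,a+d)$ for a species $a$.

**Lemma 1.** *The linearization of (10) at $\bar\nu$ has Perron eigenvalue $\lambda>2\mu$. The solution started from $\nu\otimes\nu$ converges to a linearly stable fixed point $\Pi$, whose off-diagonal mass is $h_\infty$.*

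*Proof for LV.* Put $\pi_d=SQ_d$. Suppose the active pair has difference $d$. If the passive pair has the same difference, so does the result. Otherwise the result has difference $d+1$ or $d-1$ with probability $1/S$ each, and $d$ with the remaining probability. Hence
$$S\dot\pi_d=\psi_{d+1}+\psi_{d-1}-2\psi_d,\qquad\psi_d=\pi_d(1-\pi_d).$$
At $\Pi=\nu\otimes\nu$ the linearization is a positive multiple of the Laplacian of the cycle, so $\Pi$ is stable.

At $\bar\nu$, to first order, $\psi_d=\pi_d$ for $1\le d<S$ and $\psi_0=\psi_S=\sum_{d\ne0}\pi_d$. The equation for $z$ says exactly that $\pi_d=z^d+z^{S-d}$ is an eigenvector, with eigenvalue (3). This equation has a root in $(1,3)$, and the reciprocal is also a root. By Descartes' rule there are no other positive roots.

*Proof for ML.* Put $X=\sum_dQ_d/u$ and $Y=Q(a,\varnothing)=Q(\varnothing,a)=u(1-X)$. Then $Q(\varnothing,\varnothing)=1-Su-SY$. Counting gains by reproduction, and losses by predation in at least one copy, gives
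$$\dot Q_d=2ruY+Q_d\big[rQ(\varnothing,\varnothing)-2p(S-2)u+p(S-4)uX+p(2Q_d+Q_{d+1}+Q_{d-1})\big].\tag{11}$$
Let $k_d=1$ for $d=\pm1$ and $k_d=2$ otherwise. Using $r(1-Su)=p(S-2)u$, the linearization at $\bar\nu$ is, for $d\neq0$,
$$\dot Q_d=u(2rY-pk_dQ_d),\qquad\dot Y=u\Big[((S-2)p-Sr)Y+2p\sum_{d\ne0}k_dQ_d\Big].$$
The positive vector $Y=1$, $Q_d=2r/(\zeta+pk_d)$ has eigenvalue $u\zeta$ exactly when (4) holds.

The left side of (4) increases with $\zeta$ and the right side decreases. Take $\zeta_0=(S-2)p$ for $S\le5$, $\zeta_0=10p/3$ for $S=6,7$, and $\zeta_0=4p$ for $S\ge8$. At $\zeta_0$ the left side is at most $Sr$ and the right side exceeds $Sr$. Thus $\zeta>\zeta_0\ge2\mu/u$.

If the $Q_d$ are initially equal they remain so, and (11) becomes
$$\dot X=Su\,[r(1-X)(2-X)-p\sigma X(1-\sigma X)].$$
This quadratic is positive at $0$ and negative at $1$. It has one root $X_*$ in between, which is simple and attracts $[0,1]$. This defines $\Pi$, whose off-diagonal mass is $1-uX_*-\Pi(\varnothing,\varnothing)=h_\infty$.

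The remaining Fourier modes of $Q_d$, with $k\ne0$, have eigenvalues
$$\frac{Su}{X_*}\left[-2r(1-X_*)+\frac{2pX_*^2}{S^2}\Big(1+\cos\frac{2\pi k}S\Big)\right].$$
These are negative, because (5) gives $2r(1-X_*)>p\sigma(1-\sigma)X_*^2=2p(S-2)X_*^2/S^2$. ∎

### C. Mixing of the species

Given an initial configuration of one or two copies, let $U$ solve
$$U_s=P_s\xi_0+\int_0^sP_{s-s'}[B(U_{s'})-U_{s'}]\,ds'.\tag{12}$$
The next estimate is a quantitative form of the fast-exchange limit [10, 11].

**Lemma 2.** *For every $\xi_0$, every $s\le T$ and all weights $\varphi\ge0$ of sum one,*
$$\mathbb E\Big|\sum_x\varphi(x)[\xi_s(x)-U_s(x)]\Big|^2\le C\Big(\max\varphi+g(s)+\frac{\ln^2K}K\Big).$$

*Proof.* Let $E_k(s)$ be the largest $\ell^1$ distance, over $k$ distinct sites, between the joint law of their states and $\bigotimes_iU_s(x_i)$. The joint law evolves by the $k$-card generator, a loss term of rate $k$, and gain terms that involve the joint law with one additional neighbor.

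The product obeys the same equation up to terms supported on adjacent pairs $x_i\sim x_j$. Equation (12) gives $|\nabla U_s|\le C(1+Ks)^{-1/2}$, so by (1) each such pair contributes at most $CK/(1+Ks)$. This bound also absorbs reactions within the pair. Duhamel's formula, (M1) and (2) now give
$$E_k(s)\le Ck^2g(s)+k\int_0^se^{-k(s-s')}E_{k+1}(s')\,ds'.$$
The kernel is that of a Yule process, which does not explode and has a finite third moment. Since $E_k\le2$, iteration gives $E_2(s)\le Cg(s)+C\int_0^sg$. Expanding the square finishes the proof. ∎

Any sequence of rescaled initial fields, centered anywhere, has a weakly convergent subsequence. Along it, the solutions of (12) are equicontinuous for $s>0$. The local limit theorem and Gronwall's inequality show that they converge to the unique solution of
$$\partial_sU=\Delta U+B(U)-U\quad\text{on }\mathbb R^2\tag{13}$$
with the limiting initial data. By Lemma 2, $\xi_s$ converges weakly in probability to the same solution. The same compactness argument shows that solutions of (13) depend continuously on weakly convergent data.

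Define
$$\operatorname{disc}\eta=K^{-1}\max_{\mathcal R}\Big|\sum_{x\in\mathcal R}[\eta(x)-\nu]\Big|,$$
where $\mathcal R$ runs over rectangles of rescaled sides at most one. We call configurations *mixed* if this quantity tends to zero as $K\to\infty$.

**Lemma 3.** *Under (7), with probability tending to one, both copies are mixed uniformly over integer times $n\le t$.*

*Proof.* Consider one copy, and let $W=U-\nu$ in the $S$ species coordinates. The reaction term is $U_a(U_{a+1}-U_{a-1})$ for LV and
$$U_a\Big[r\Big(1-\sum_bU_b\Big)-p\sum_{b\ne a,a+1}U_b\Big]$$
for ML. Its Jacobian $J$ at $\nu$ is circulant. For LV it is antisymmetric. For ML its eigenvalues are $-r$ and $pu(1+e^{2\pi ik/S})$, $k\ne0$. In both cases $\|e^J\|\le e^\mu$.

Use norms normalized by the volume, and set $\|W\|_*^2=\int_0^1\|P_sW\|_2^2\,ds$ and $\omega=\|W_0\|_*$. Gronwall's inequality gives $\int_0^1\|W_s\|_2^2\,ds\le C\omega^2$. The nonlinear remainder $\widetilde W=W_1-e^JP_1W_0$ therefore has $\|\widetilde W\|_1\le C\omega^2$.

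This remainder is bounded and Lipschitz in rescaled distance, so $\|\widetilde W\|_\infty^3\le CL^2\omega^2$. Interpolation gives $\|\widetilde W\|_2\le C\omega(L\omega)^{1/3}$.

By Lemma 2, $\mathbb E\|\eta_1-U_1\|_*^2\le C\ln^2K/K$ for every starting configuration. The same bound holds for $\eta_0-\nu$. Put $\vartheta=t\ln K/\sqrt K$ and $\omega_n=\|\eta_n-\nu\|_*$. Except with probability $C/t$, we have $\omega_0\le\vartheta$ and, for all $n<t$,
$$\omega_{n+1}\le[e^\mu+C(L\omega_n)^{1/3}]\,\omega_n+\vartheta.$$
Condition (7) says that $t^4Le^{\mu t}\vartheta\to0$. Induction then gives $\omega_n\le2(n+1)e^{\mu n}\vartheta$, so $L\omega_n\to0$ uniformly.

Finally, $\|P_h(\eta_n-\nu)\|_\infty\le CL\omega_n/h$ for $h\le1$, and smoothing by $P_h$ changes a rectangle sum by at most $CK\sqrt h$. Let $h\to0$ slowly. ∎

### D. Branching of the damage

Let $Z$ be the following branching Brownian motion. Its particles move with generator $\Delta$ and carry damaged types $\alpha=(a,a')$. At rate one a particle gives birth to a particle of type $F(\alpha,\beta)$, and at rate one it changes to type $F(\beta,\alpha)$. Each event uses a fresh $F$ and a fresh $\beta\sim\bar\nu$. Undamaged particles are removed.

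The mean populations obey the linearization of (10) at $\bar\nu$, which is irreducible on types modulo shifts. By Lemma 1 and the Kesten-Stigum theorem [15], $Z$ survives with probability $\pi_s>0$, and on survival its size divided by $e^{\lambda s}$ has a positive limit. For LV with $S=3$ the birth and death rates are $2/3$ and $1/3$, so $\pi_s=1/2$.

On the lattice, let one or two tagged damaged cards each found a *family*. After a reaction, the passive card belongs to a family exactly when it is damaged and the reaction was between a member of that family and an undamaged card. Families are thus disjoint sets of damaged cards.

**Lemma 4.** *Suppose that $\xi_0\to\bar\nu$ weakly, and that the types and rescaled positions of the tagged cards converge. At each fixed time $T$ their families converge in law to independent copies of $Z$. With probability tending to one, no member has reacted with a damaged card.*

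*Proof.* A family lies in the set of cards reached from its founder by chains of reactions. The size of this set is dominated by a Yule process. For every vector $\theta$, the sum of $e^{\theta\cdot y}$ over its rescaled positions, lifted to the plane, has drift at most a constant times itself. These bounds give tightness and uniform integrability.

For each family fix a test function $f(y,\alpha)\in[0,1]$ with bounded derivatives. Let $w_s(y,\alpha)$ be the mean of the product of $f$ over $Z$ at time $T$, when started from $(y,\alpha)$ at time $s$. Set $w=1$ on undamaged types. Then
$$\partial_sw+\Delta w+\sum_\beta\bar\nu(\beta)\Gamma_\beta w=0,$$
$$\Gamma_\beta w(\alpha)=\mathbb E\,[w(\alpha)w(F(\alpha,\beta))+w(F(\beta,\alpha))-2w(\alpha)].$$

Let $\Psi_s$ be the product of the corresponding $w_s$ over all $n_s$ members, and let $\Psi^c_s$ omit the card $c$, located at $x_c$. Let $I_s$ count the pairs formed by a member and a damaged neighbor. By Taylor's formula and (1), the drift of $\Psi_s$ is
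$$\frac14\sum_{c,e,\beta}\big[1_{\xi_s(x_c+e)=\beta}-\bar\nu(\beta)\big]\,\Psi_s^c\,\Gamma_\beta w_s(c)+O(n_sK^{-1/2}+I_s),\tag{14}$$
where $e$ runs over the four directions and $\beta$ over undamaged types.

Fix a small $h>0$ and condition on the past at time $s-h$. Consider a member located at $x$ at that time, and the card next to it in direction $e$ at time $s$. The exchange permutation is translation invariant in law and has the law of its inverse. Hence that card came from $x+\Xi$, where $\Xi$ is distributed as the separation after time $h$ of two cards started at separation $e$.

The card has reacted as a passive card in the meantime with probability at most $h$. By (M2), the conditional law of its state is
$$P_{2h}\xi_{s-h}(x+e)+O(h)+o(1).$$
Since $\bar\nu$ solves (13), the first term tends to $\bar\nu$ in probability, locally uniformly in $x$.

Replacing the list of members and the coefficients in (14) by those at time $s-h$ costs $O(\sqrt h)+o(1)$ in mean. Let $K\to\infty$ and then $h\to0$. We find that $\mathbb EI_s$ and the mean of (14) tend to zero for every $s>0$. Integrating in $s$ proves the last assertion and gives $\mathbb E\Psi_T-\Psi_0\to0$, which is convergence of the joint generating functionals. ∎

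In particular, if only one site is damaged initially, the whole damage converges to $Z$ at fixed times.

### E. Propagation of the front

In case (b) we may pass to a subsequence along which $R/t\to v_0>0$. Then
$$t^{-1}\ln K\to\lambda-v_0^2/4.\tag{15}$$

**Upper bound.** Fix $\theta\ge0$ and $\delta>0$. Let $\Phi_s$ be the sum of $e^{\theta|y|}$ over damaged sites, where $|y|$ is the rescaled distance to the origin. For $Z$, the analogous mean at time $T$ is $e^{(\lambda+\theta^2)T+o(T)}$. Choose a large integer $T$. By Lemma 4, for large $K$,
$$\mathbb E\Phi_T\le e^{(\lambda+\theta^2+\delta)T}\Phi_0\tag{16}$$
uniformly over mixed pairs that differ at one site.

Any two mixed configurations can be joined by changing sites one at a time in lexicographic order. The intermediate configurations are mixed, because the cut divides each rectangle into boundedly many rectangles. The triangle inequality therefore extends (16) to all mixed pairs.

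Iterating, the mean of $\Phi_t$ on the event of Lemma 3 is at most $Ce^{(\lambda+\theta^2+\delta)t}$. Taking $\theta=0$ gives the upper bound in (a). Taking $\theta=(1+\varepsilon)v_0/2$ and $\delta$ small, (15) shows that in case (b) only $o(K)$ sites beyond distance $(1+\varepsilon)R$ are damaged.

**Lower bound.** We follow the population along a ray, as is done for branching random walks [16]. Fix $v\ge0$ and $0<\gamma<\lambda-v^2/4$. Let $D_n$ be unit discs whose consecutive centers are at most $vT$ apart, and let $M_n$ count the damaged sites in $D_n$ at time $nT$.

A particle of $Z$ in $D_n$ has on average at least $e^{(\lambda-v^2/4)T+o(T)}$ descendants in $D_{n+1}$ after time $T$. Choose an integer $T$ for which this exceeds $3\Lambda$, where $\Lambda=2e^{\gamma T}\ge4$.

**Lemma 5.** *There is $\kappa>0$ such that, along every sequence of mixed pairs at time $nT$ with $K,M_n\to\infty$,*
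$$\mathbb P\big(M_{n+1}\ge\min(\Lambda M_n,\kappa K)\big)\to1.$$

*Proof.* Pass to a subsequence along which the fields centered at $D_n$, and the relative position of $D_{n+1}$, converge.

If the limit field carries no damage, it is $\bar\nu$. By Lemma 4, the families of the $M_n$ cards contribute to $M_{n+1}$ with means at least $3\Lambda-o(1)$, bounded variances and covariances uniformly $o(1)$. Hence $\mathbb EM_{n+1}\ge2\Lambda M_n$ eventually, and $M_{n+1}\ge\Lambda M_n$ with probability tending to one.

If the limit carries damage, then by (13) $M_{n+1}/K$ converges in probability to a positive constant. Hence $M_{n+1}\ge\frac12\mathbb EM_{n+1}$ with probability tending to one.

In neither case can $\mathbb EM_{n+1}<2\min(\Lambda M_n,\kappa_KK)$ hold with $\kappa_K\to0$. So the reverse inequality holds with a fixed $\kappa$ whenever $K$ and $M_n$ are large. The two concentration statements now give the claim. ∎

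To iterate, put $V_n=1/\min(M_n,\kappa K)$. By (M3), $M_{n+1}\ge cM_n$ except with probability $C/M_n$. Choose $M_*$ so that, for large $K$ and $M_n\ge M_*$, the failure probability in Lemma 5 is at most $c/\Lambda$.

Start at a step $n_1$. Stop, setting $V=0$ from then on, when mixing fails, when $M_{n+1}<cM_n$, or when $M_{n+1}<M_*$. Then
$$\mathbb EV_{n+1}\le\frac2\Lambda\,\mathbb EV_n+\frac1{\kappa K},\qquad\text{so}\qquad\mathbb EV_n\le e^{-\gamma T(n-n_1)}V_{n_1}+\frac2{\kappa K}.\tag{17}$$
Apart from failure of mixing, the probability of stopping at step $n+1$ is at most $C\,\mathbb EV_n$. The total probability of stopping before time $t$ is thus at most $CV_{n_1}+o(1)$.

On survival, $Z$ has exponentially many particles at a large time $s$. With high probability they all lie within distance $s^2$, so some unit disc contains many of them. By Lemma 4 we can therefore choose $n_1$ and $D_{n_1}$ making $V_{n_1}$ arbitrarily small, on an event of probability arbitrarily close to $\pi_s$. Conversely, $H(t)>0$ implies $H(n_1T)>0$.

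Take $v=0$, apply Markov's inequality to (17), and count the cards that are never passive in the last incomplete step. This proves that $\mathbb P(H(t)>0)\to\pi_s$. Letting $\gamma\uparrow\lambda$ completes part (a).

For part (b), take $v=(1-\varepsilon/2)v_0$ and $\gamma>\lim t^{-1}\ln K$, which (15) allows. The discs can be steered to any target within distance $(1-\varepsilon)R+O(1)$ and then kept there. For $nT=t-O(1)$ and fixed $j$, Eq. (17) gives $M_{n-j}\ge\Lambda^{-j}\kappa K$ on the unstopped event, except with probability $3\Lambda^{-j}$. Apply Lemma 5 another $j$ times and then let $j\to\infty$. We obtain
$$\mathbb P(M_n\ge\kappa K\mid H(t)>0)\to1.\tag{18}$$

The same holds for the number of sites where $\eta\ne\eta'+d$, for each $d\ne0$. Indeed, $\eta'+d$ is a mixed copy driven by the same random choices, and it initially differs from $\eta$ at order $K$ sites of every unit disc.

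### F. Saturation

It remains to turn the positive density in (18) into the exact density $h_\infty$.

**Lemma 6.** *Let $U$ solve (13) with both marginals equal to $\nu$. Suppose that, for every $d$, every disc of radius two initially carries mass at least $\kappa$ of pairs with $a\ne a'+d$. Then $U_s\to\Pi$ as $s\to\infty$, uniformly in space and over all such initial data.*

*Proof.* We use the branching representation of McKean [17], in the form of Ref. [9]. Run a rate-one binary branching Brownian motion from $y$ for time $s$. Give its leaves independent states drawn from $U_0$ at their positions, and apply an independent $F$ at each branch point. The state of the root has law $U_s(y)$.

*Step 1: connectedness.* By this representation, the support $\Sigma$ of $U_1(y)$ is the closure under the maps $F$ of the types initially present. Regard $\Sigma$ as the edge set of a bipartite graph. Every vertex has an edge, and $\Sigma$ is not the graph of a shift.

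On either side of the graph, write $a\approx b$ if the two vertices lie in the same component. Applying $F$ with a fixed edge as one argument maps paths to paths. Thus $a\approx b$ implies $F(a,c)\approx F(b,c)$ and $F(c,a)\approx F(c,b)$ for every state $c$. Suppose $a\approx b$ with $a\ne b$.

- In LV, $a-1=F(a,a-1)\approx F(b,a-1)=b\approx a$. Repeating with $a-1$ and $a$ shows that all states are equivalent.
- In ML, if $a$ and $b$ are both species, some species $c$ is a prey of exactly one of them, and then $c\approx\varnothing$. So in every case $c\approx\varnothing$ for some species $c$. For every species $c'$ it follows that $c'=F_r(c',\varnothing)\approx F_r(c',c)=c$.

If no two distinct vertices on either side are equivalent, then $\Sigma$ is the graph of a bijection commuting with the maps $F$. Such a bijection fixes $\varnothing$ and preserves the relation $b=a-1$. It is therefore a shift, which is excluded. Hence the graph is connected.

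*Step 2: correlation below one.* The maximal correlation of a pair $(a,a')$ is the largest correlation between a function of $a$ and a function of $a'$. It equals one only if two nonconstant such functions agree on the support, which connectedness forbids. The admissible initial data form a weakly compact, translation-invariant set. So the maximal correlation of $U_1(y)$ is at most some $\rho<1$ that depends only on $\kappa$.

*Step 3: loss of memory.* Apply the representation with leaves drawn from $U_1$. Given the tree, its positions and its maps, let $f_a$ be the indicator that the root of one copy equals $a$. Let $f_a=\sum_If_{a,I}$ be its orthogonal Efron-Stein decomposition over sets $I$ of leaves. Conditional expectation from one copy to the other preserves this decomposition and contracts the $I$ component by at least the factor $\rho^{|I|}$ [18].

Let $Q_s^\rho$ solve (10) from $\rho\bar\nu+(1-\rho)\,\nu\otimes\nu$, and define
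$$\Theta_a(\rho,s)=\mathbb E\sum_{I\ne\emptyset}\rho^{|I|}\|f_{a,I}\|^2=Q_s^\rho(a,a)-Q_s^0(a,a).$$
The Cauchy-Schwarz inequality gives
$$|U_{1+s}(y)(a,b)-Q_s^0(a,b)|\le\sqrt{\Theta_a(\rho,s)\,\Theta_b(\rho,s)}.$$
By Lemma 1, $Q_s^0\to\Pi$ and the basin of $\Pi$ is open. Hence $\Theta_a(\rho_0,s)\to0$ for some $\rho_0\in(0,1)$. For every $k$,
$$\Theta_a(\rho,s)\le\rho_0^{-k}\,\Theta_a(\rho_0,s)+\rho^k.$$
Letting $s\to\infty$ and then $k\to\infty$ proves the lemma. ∎

We can now finish part (b). Take any target within distance $(1-\varepsilon)R$, and choose $n$ so that $t-nT$ is large but bounded. Apply (18), and its version for each shift, to the unit discs centered at integer displacements from the target, within a radius that grows slowly enough. Together with Lemma 3, this shows that on survival the weak limits of $\xi_{nT}$ around the target satisfy the hypotheses of Lemma 6.

By the convergence to (13), the damaged fraction of the unit square at the target at time $t$ tends to $h_\infty$ in conditional probability, and hence in mean. The target was arbitrary, so we may average over all targets. The annulus between $(1-\varepsilon)R$ and $(1+\varepsilon)R$ has area $O(\varepsilon)\mathcal A(t)$, and only $o(K)$ damaged sites lie outside it. Letting $\varepsilon\to0$ proves the theorem. ∎

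## IV. Ending comments

At high mobility the Hamming curve is determined by two explicit constants, the exponent $\lambda$ and the plateau $h_\infty$. The coefficient $\lambda_q$ of the limiting $q$-exponential is proportional to $\sqrt\lambda$ and measures the speed of the damage front. It is therefore a different quantity from the Lyapunov exponent.

The theorem is asymptotic in $m$ and is restricted to the window (7). At fixed mobility and arbitrarily long times we have proved only (9). A fitted $q\approx0.6$ is compatible with the crossover in (8), whose effective index equals $0.6$ at $t=3t_*$, but we do not claim to have computed the values measured in Ref. [3]. For ML, the plateau found here is reached before spirals form. Its value in the developed spiral state remains to be determined.
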